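\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{exam}{Example}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\pf}{\noindent{\it Proof \ }}
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{Breaking of all periodic and localized solutions of the dispersionless Kadomtsev--Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nontrivial classical solution of the dispersionless Kadomtsev--Petviashvili equation has finite lifespan if it is doubly periodic, localized in the plane, or periodic in the direction of propagation and localized across it. Nothing is assumed about the size, the sign or the genericity of the initial datum. The proof uses the common characteristics of the two Vlasov flows associated with the equation. The action enclosed between two such characteristics is found to increase strictly in time, and its growth is shown to be incompatible with global existence.
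\end{abstract}

\section*{Introduction}
A Frobenius manifold carries a hierarchy of commuting quasilinear flows \cite{du96}, which can be integrated by the generalized hodograph method \cite{ts90}. The resulting solutions are implicit, and the method does not say for how long they stay smooth. For the simplest flow, the Hopf equation $u_t=uu_x$, the answer is elementary: every nonconstant periodic or decaying solution breaks. Lax \cite{lax64} found the same mechanism in genuinely nonlinear systems with two components. In this paper we consider this question for the basic $(2+1)$--equation of the theory, the \emph{dispersionless Kadomtsev--Petviashvili} (dKP) or Khokhlov--Zabolotskaya \cite{zakh69} equation
\begin{equation}\label{dkp}
\de_x\left(u_t-uu_x\right)=u_{yy}.
\end{equation}
The right hand side describes diffraction, which spreads the wave and opposes its steepening. The problem is whether it can ever prevent breaking.

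After the work of Carlet, Dubrovin and Mertens on the Toda hierarchy \cite{cadume}, Raimondo \cite{rai} attached to \eqref{dkp} an infinite dimensional Frobenius manifold. He started from the commuting Vlasov equations
\begin{subequations}\label{vlasov}
\begin{align}
f_y&=pf_x-A^0_xf_p,\\
f_t&=(p^2+A^0)f_x-(A^0_x\,p+A^1_x)f_p,
\end{align}
\end{subequations}
where $A^k=\int p^kf\,dp$ and $u=A^0$ (see also \cite{gi81,zak81}). He obtained a hodograph formula, and left the study of its solutions open. Manakov and Santini \cite{masa08} asked whether localized initial data break, and whether small ones do. Using their inverse spectral transform \cite{masa06}, they found that generic localized solutions break. Their analysis is formal, as it presupposes the unique solvability of a nonlinear Riemann--Hilbert problem. Numerical evidence and asymptotic descriptions of the breaking are given in \cite{klro,gke,dgk}.

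The rigorous results known to us concern special data. Rozanova-Pierrat \cite{roz} proved the existence of breaking solutions periodic in $x$, using a method of Alinhac, who had treated small nondegenerate data for quasilinear wave equations \cite{ali}. Korpusov \cite{kor} gave sufficient conditions for blow-up. Statements about \emph{all} data are available for other problems: we mention John's theorem on compactly supported solutions of certain wave equations in three space dimensions \cite{john}, and Bialy's classification of the periodic solutions of a three-component reduction of the Benney chain \cite{bia}.

Our purpose is to settle the question for \eqref{dkp} with arbitrary data, in the following three settings. Here $u_0=u|_{t=0}$ and $\T=\R/\mathbb Z$.
\begin{itemize}
\item \emph{Periodic waves}, $(x,y)\in\T^2$. A classical solution defined for all $t\geq0$ depends on $t$ only (Theorem \ref{thmtorus}).
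\item \emph{Localized waves}, $(x,y)\in\R^2$. Suppose that $u_0\neq0$ and that $\de_xu_0$, $\de_x^2u_0$ are $O((1+|x|+|y|)^{-2-\delta})$ for some $\delta>0$. Then no classical solution with bounded $L^2$ norm exists for all $t\geq0$ (Theorem \ref{thmplane}).
\item \emph{Sound beams}, $(x,y)\in\T\times\R$. The same holds, with decay required in $y$ only (Theorem \ref{thmplane}).
\end{itemize}
In particular, every nonzero Schwartz datum leads to a gradient catastrophe in finite time.

The proof needs no inverse problem. The common characteristics of \eqref{vlasov} are surfaces $x=X(y,t)$, which we call leaves. At fixed $t$ they are the trajectories of a Newton equation with potential $u$. Two leaves that cross twice bound a lune, and a lune cannot disappear while the solution is smooth. The crucial point is the identity
$$\frac{dS}{dt}=\frac16\left(\theta_a^3+\theta_b^3\right),$$
where $S$ is the difference between the actions of the two sides of the lune, and $\theta_a,\theta_b>0$ are the differences of slope at its vertices. On the torus, this forces $S$ to grow linearly on average, while a count of crossings keeps it bounded. In the other two cases, it forces the area of a suitable lune to reach zero. The lunes we need exist for every nontrivial datum, by a rigidity argument going back to E.~Hopf \cite{hopf} and, for Newton equations, to Bialy and Polterovich \cite{bipo}.

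The paper is organized as follows. Section \ref{secnewton} deals with the Newton equation at a fixed time. In Section \ref{secleaves} we construct the leaves and count their crossings, and in Section \ref{seclunes} we compute the evolution of a lune. Periodic solutions are treated in Section \ref{sectorus}, localized solutions and beams in Section \ref{secplane}. The last section gives the consequences for the Cauchy problem and for the Vlasov flows.

\section{Newton equations}\label{secnewton}
Throughout the paper $\Omega$ is one of $\T^2$, $\R^2$, $\T\times\R$, and functions on $\Omega$ are regarded as functions on the $(x,y)$ plane. Curves are graphs $x=X(y)$, and the words `above' and `below' refer to the coordinate $x$.

In this section we fix a real potential $w\in C^2(\Omega)$, with $w$ and $w_x$ bounded. When $\Omega$ is not compact we assume that $w\in L^2(\Omega)$ and that, for some $\delta>0$,
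\begin{equation}\label{decay}
|w_x|+|w_{xx}|\leq C\,r^{-2-\delta},\qquad
r=\begin{cases}1+|x|+|y|&\text{on }\R^2,\\ 1+|y|&\text{on }\T\times\R.\end{cases}
\end{equation}
A \emph{trajectory} is a solution of
$$X''=-w_x(X,y),$$
the Euler--Lagrange equation of the action $\int(\frac12X'^2-w)\,dy$. It is labelled by $z=(X(0),X'(0))$. The flow in the plane $(x,p)=(X,X')$ preserves area. The difference $D$ of two distinct trajectories satisfies
\begin{equation}\label{diff}
D''+qD=0,\qquad |q(y)|\leq\sup_x|w_{xx}(x,y)|.
\end{equation}
Its zeros are therefore simple. By Sturm's theorem they are at least $\pi\|w_{xx}\|_\infty^{-1/2}$ apart.

\subsection{Stable trajectories}
A trajectory is \emph{stable} if
\begin{equation}\label{stable}
\int\left(\phi'^2-w_{xx}(X,y)\,\phi^2\right)dy\geq0\qquad\text{for all }\phi\in C^1_c(\R).
\end{equation}
We recall that a trajectory with a positive Jacobi field is stable, and that a nonzero Jacobi field along a stable trajectory vanishes at most once. The next lemma is a version of the theorem of Bialy and Polterovich \cite{bipo}. We prove it with a test function familiar from the theory of stable minimal surfaces.

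\begin{lemma}\label{lemhopf}
If all trajectories are stable, then $w_x\equiv0$.
\end{lemma}
\pf
Let $\mathcal D=\de_y+p\,\de_x-w_x\de_p$ and
$$Q(\Phi)=\int_{\Omega\times\R}\left((\mathcal D\Phi)^2-w_{xx}\Phi^2\right)dx\,dy\,dp .$$
Take $\zeta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, take $h\in C^1_c(\Omega\times\R)$, and put $\Phi=\zeta(p/R)+\epsilon h$. We claim that $Q(\Phi)\geq0$. Apply \eqref{stable} to $\phi=\zeta(y/K)\,\Phi(X,y,X')$.

If $\Omega$ is not compact, we may let $K\to\infty$ on each trajectory, because along it $\Phi$ is bounded, $\mathcal D\Phi\in L^2$ and $w_{xx}\in L^1$. We then integrate over the labels, taken modulo the period in $x$ if there is one. By preservation of area the result is $Q(\Phi)$, which converges absolutely by \eqref{decay}. If $\Omega=\T^2$, we first integrate over $z\in\T\times\R$, then divide by $\int\zeta(y/K)^2dy$ and let $K\to\infty$. This proves the claim.

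Since $\int w_{xx}\,dx=0$, for large $R$ we have
$$0\leq Q(\Phi)=\frac1R\,\|\zeta'\|_2^2\,\|w_x\|_2^2-2\epsilon\int w_{xx}h+\epsilon^2Q(h).$$
Letting $R\to\infty$ and then $\epsilon\to0^\pm$, we get $\int w_{xx}h=0$ for every $h$. Thus $w_{xx}=0$, and $w_x=0$ because $w$ is bounded.
\epf

\subsection{Periodic potentials}
Let $\Omega=\T^2$. A curve is of \emph{type} $(m,n)$ if $X(y+n)=X(y)+m$, and we write $\mathcal A(X)$ for its action over $[0,n]$. A trajectory is \emph{minimal} if it minimizes the action, with fixed ends, on every bounded interval. Minimal trajectories are stable. We use the following results of Aubry--Mather theory, see \cite[Chapter 2]{moser} and \cite{ban}. Here $m$ and $n\geq1$ are coprime.
\begin{itemize}
\item[(M1)] Among curves of type $(m,n)$ the action attains its minimum $\beta$, and the minimizers are minimal trajectories. Among curves of type $(km,kn)$ the minimum is $k\beta$.
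\item[(M2)] The minimal trajectories form a closed set. Each has a finite rotation number $\lim_{|y|\to\infty}X(y)/y$, and two distinct ones cross at most once.
\item[(M3)] Two distinct minimal trajectories with the same rotation number do not cross if this number is irrational, or if it equals $m/n$ and one of them is a minimizer of type $(m,n)$.
\end{itemize}

\begin{prop}\label{propper}
If $w_x\not\equiv0$, there exist a trajectory $X_0$ of some coprime type $(m,n)$, a trajectory $Y$, and $a<b$, such that $Y<X_0$ on $(a,b)$ and $Y=X_0$ at $a$ and $b$.
\end{prop}
\pf
Suppose first that, for every coprime $(m,n)$ and every $x_0$, some minimizer of type $(m,n)$ satisfies $X(0)=x_0$. Fix $x_0$, and let $\mathcal P$ be the closed set of $p$ for which the trajectory with label $(x_0,p)$ is minimal. On $\mathcal P$ the rotation number is nondecreasing by (M2) and injective by (M3), and it takes every rational value. Hence $\mathcal P$ is unbounded in both directions. It has no bounded complementary interval either, since the rational numbers between the rotation numbers of the two endpoints would be omitted. So $\mathcal P=\R$. All trajectories are then minimal, which contradicts Lemma \ref{lemhopf}.

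Thus for some $(m,n)$ and $x_0$ no minimizer has $X(0)=x_0$. The minimum of $\mathcal A$ on the hyperplane $X(0)=x_0$ of $H^1$ curves of type $(m,n)$ is attained, so it exceeds $\beta$. This hyperplane separates two integer translates of a minimizer. The mountain pass theorem \cite[Chapter 1]{wil} gives a Palais--Smale sequence at a level larger than $\beta$. After integer translations it is bounded in $H^1$, and a subsequence converges. The limit is a trajectory $X_0$ of type $(m,n)$ with $\mathcal A(X_0)>\beta$.

Choose a minimizer lying below $X_0$. On $[0,Kn]$, consider a curve that descends from $X_0$ to this minimizer during the first period, follows it, and returns to $X_0$ during the last period. Its action is $K\beta+O(1)$, which is less than $K\mathcal A(X_0)$ for large $K$. Now minimize the action on $[0,Kn]$ among curves $Y\leq X_0$ with the same ends as $X_0$. The minimum is attained at some $Y\neq X_0$. On a component $(a,b)$ of $\{Y<X_0\}$ the constraint is inactive, so there $Y$ is an arc of a trajectory.
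\epf

\subsection{Decaying potentials}
Let $\Omega=\R^2$ or $\T\times\R$. By \eqref{decay}, the limits
$$\la_\pm(z)=\lim_{y\to\pm\infty}X'(y)$$
exist uniformly in $z$. They are continuous, and $|X'(y)-X'(0)|\leq C$. Part (i) of the next lemma is the classical argument of Bargmann \cite{barg}.

\begin{lemma}\label{lemscat}
\begin{itemize}
\item[(i)] There is $N$ such that two distinct trajectories cross at most $N$ times.
\item[(ii)] If $\Omega=\R^2$, the integral of $|w_x|+(1+|y|)|w_{xx}|$ along the trajectory with label $(x_0,p_0)$ tends to zero as $x_0\to-\infty$, uniformly for bounded $p_0$.
\item[(iii)] If $\Omega=\T\times\R$, for every $\mu\in\R$ there is a stable trajectory with $\la_+=\la_-=\mu$.
\end{itemize}
\end{lemma}
\pf
(i) Choose $Y_0>0$ with $\int_{|y|>Y_0}|y|\sup_x|w_{xx}|\,dy<1$. Suppose that $D$ in \eqref{diff} has zeros $Y_0\leq a<b$, and let $k=\max_{[a,b]}|D'|>0$. Then $|D(y)|\leq k(y-a)$, and $D'$ vanishes somewhere in $(a,b)$. Hence $k\leq k\int_a^b(y-a)|q|\,dy<k$, which is absurd. So there is at most one zero on each side of $[-Y_0,Y_0]$. Sturm's theorem bounds the number of the others.

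(ii) The slope is bounded, so $r\geq c\,(|x_0|+|y|)$ along the trajectory. The integral is thus $O(|x_0|^{-\delta})$.

(iii) Minimize $\int_{-R}^R(\frac12(X'-\mu)^2-w)\,dy$ with free ends. By periodicity a minimizer exists, and we may take $X(0)\in[0,1]$. It is a trajectory with $X'(\pm R)=\mu$, and it satisfies \eqref{stable} for $\phi$ supported in $(-R,R)$. Moreover $|X'(y)-\mu|\leq\int_{|s|\geq|y|}\sup_x|w_x|\,ds$ for $|y|\leq R$. A subsequential limit as $R\to\infty$ has the required properties.
\epf

\begin{prop}\label{propconc}
If $w_x\not\equiv0$, some trajectory has $\la_+<\la_-$.
\end{prop}
\pf
Suppose that $\la_+\geq\la_-$ for all $z$. We have $\int w_x\,dx=0$ for almost every $y$, by periodicity or because $w\in L^2$. Integrating over the labels (modulo the period, if there is one), we get
$$\int\left(\arctan\la_+-\arctan\la_-\right)dz=-\int_{\Omega\times\R}\frac{w_x}{1+p^2}\,dx\,dy\,dp=0 .$$
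Hence $\la_+\equiv\la_-$.

Put $q(y)=w_{xx}(X(y),y)$. By \eqref{decay}, the Volterra equations
\begin{equation}\label{volterra}
\psi_\pm(y)=1-\int_y^{\pm\infty}(s-y)\,q(s)\,\psi_\pm(s)\,ds
\end{equation}
define Jacobi fields with $\psi_\pm\to1$ and $y\psi_\pm'\to0$ as $y\to\pm\infty$. They depend continuously on $z$, uniformly on the half line $\pm y\geq0$. The variation $\xi$ of $X$ with respect to $z$ is also a Jacobi field. It is $O(1+|y|)$, and $\xi'$ converges at both ends, locally uniformly in $z$. So $\la_\pm$ is of class $C^1$. Since the Wronskian is constant, the variation of $\la_\pm$ is
$$\lim_{y\to\pm\infty}\xi'=\psi_\pm(0)\,\xi'(0)-\psi_\pm'(0)\,\xi(0).$$
Therefore $\la_+\equiv\la_-$ implies $\psi_+=\psi_-=:\psi$ for every $z$.

The function $\psi$ tends to $1$ at both ends, has only simple zeros, and depends continuously on $z$ in the uniform norm. Hence the set of $z$ with $\psi>0$ is open and closed. It is not empty. On $\R^2$ this follows from \eqref{volterra} and Lemma \ref{lemscat}(ii). On $\T\times\R$ we take a stable trajectory: there $\psi$ has at most one zero, and the number of its zeros is even. So $\psi>0$ for all $z$. Every trajectory is then stable, which contradicts Lemma \ref{lemhopf}.
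\epf

\section{dKP equation and Vlasov characteristics}\label{secleaves}
By a \emph{classical solution} of \eqref{dkp} on $\Omega\times[0,T)$ we mean a real function $u$ with the following properties. The function $u$, its derivatives in $x,y$ up to order two, and $\de_tu_x$ are continuous. The equation holds in the form
$$\de_tu_x=(uu_x)_x+u_{yy}.$$
Finally, $u$, $u_x$ and $u_y$ are bounded on $\Omega\times[0,T']$ for every $T'<T$.

\subsection{Leaves}
Consider the pair of systems
\begin{subequations}\label{leaf}
\begin{align}
X_y&=P,& P_y&=-u_x,\label{leafy}\\
X_t&=-P^2-u,& P_t&=Pu_x-u_y,\label{leaft}
\end{align}
\end{subequations}
where $u$ and its derivatives are evaluated at $(X,y,t)$. With $p=-P$ and $A^1_x=u_y$, these are the characteristic equations of \eqref{vlasov}. Their compatibility is the well known Lax representation of dKP. We check it in our regularity class.

\begin{prop}\label{propleaf}
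Let $u$ be a classical solution. For each $z\in\R^2$ the equations \eqref{leaf} have a unique solution $(X^z,P^z)$ on $\R\times[0,T)$ with value $z$ at $y=t=0$. It is $C^1$ in $(z,y,t)$. For every $(y,t)$, the map $z\mapsto(X^z,P^z)$ is an area preserving diffeomorphism of the plane. For $t\leq T'<T$ we have $|P^z|\leq C(1+|y|)$, with $C$ depending on $z$ and $T'$.
\end{prop}
\pf
Solve \eqref{leafy} at $t=0$, and then \eqref{leaft} for each $y$. Since $u,u_x,u_y$ are bounded, both flows are complete and $P$ has the stated growth. Both vector fields are $C^1$ in $(X,P,y)$ and divergence free in $(X,P)$. It remains to verify \eqref{leafy} for $t>0$. Put $e_1=X_y-P$ and $e_2=P_y+u_x$. Differentiating \eqref{leaft} in $y$, we find
\begin{align*}
\de_te_1&=-u_xe_1-2Pe_2,\\
\de_te_2&=(Pu_{xx}-u_{xy})\,e_1+u_xe_2+\left(\de_tu_x-(uu_x)_x-u_{yy}\right).
\end{align*}
The last bracket vanishes, and $e_1=e_2=0$ at $t=0$. Hence $e_1=e_2=0$.
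\epf

We call the surfaces $x=X^z(y,t)$ \emph{leaves}, and measure sets of leaves by the Lebesgue measure of their labels. At each time, the leaves are exactly the trajectories of the potential $u(\cdot,\cdot,t)$. A \emph{generator} of a leaf is a solution of $\dot y=2P(y,t)$. By the growth bound, generators are defined on all of $[0,T)$.

\begin{rmk}
The leaves are the totally geodesic null surfaces of the Einstein--Weyl structure associated with $u$ \cite{dmt}, and the generators are its null geodesics. We shall not use this interpretation.
\end{rmk}

\subsection{Counting crossings}
In this subsection $t$ is fixed. Let $x=\gamma(y)$ be a $C^1$ curve. Consider the map sending $(y,p)$ to the label of the leaf that passes through $(\gamma(y),y)$ with slope $p$. By \eqref{leafy} and preservation of area, its Jacobian has absolute value $|p-\gamma'(y)|$. The area formula then gives the Crofton identity
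\begin{equation}\label{crofton}
\int\sum_{y:\,X^z(y)=\gamma(y)}g\big(y,P^z(y)\big)\,dz=\iint g(y,p)\,|p-\gamma'(y)|\,dp\,dy,
\end{equation}
for every Borel function $g\geq0$.

For a set $E$ of labels, let $E_{x,y}$ be the set of slopes at $(x,y)$ of the leaves in $E$ passing through that point, and put $\rho_E(x,y)=|E_{x,y}|$. Thus $\rho_E\,dx$ is the image of the Lebesgue measure on $E$ under $z\mapsto X^z(y)$. The following estimate is in the spirit of the interaction estimates of one-dimensional kinetic theory \cite{bony}.

\begin{lemma}\label{lemdisp}
Let $E$ be a Borel set of finite measure and $I$ an interval. Suppose that two distinct leaves in $E$ cross at most $N$ times over $I$. Then
\begin{equation}\label{l3}
\int_I\int_\R\rho_E^3\,dx\,dy\leq3N|E|^2 .
\end{equation}
If moreover $I$ is bounded, and $\int_I|X^z-\gamma|\,dy\leq M$ for a fixed curve $\gamma$ and all $z\in E$, then
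\begin{equation}\label{tube}
|E|\leq384\,N M^2|I|^{-3}.
\end{equation}
\end{lemma}
\pf
Apply \eqref{crofton} to the curve $X^{z'}$, counting its crossings over $I$ with the leaves in $E$, and integrate over $z'\in E$. This gives
$$\int_I\int_\R\left(\iint_{E_{x,y}\times E_{x,y}}|p-p'|\,dp\,dp'\right)dx\,dy\leq N|E|^2 .$$
For any set $B\subset\R$ we have $\iint_{B\times B}|p-p'|\,dp\,dp'\geq|B|^3/3$, because the function $p\mapsto|B\cap(-\infty,p)|$ is $1$--Lipschitz. This proves \eqref{l3}.

For \eqref{tube}, consider the tube $|x-\gamma(y)|\leq2M/|I|$ over $I$, which has area $4M$. Every leaf in $E$ lies in it over at least half of $I$. By H\"older's inequality,
$$\tfrac12|E||I|\leq\iint_{\rm tube}\rho_E\,dx\,dy\leq\left(3N|E|^2\right)^{1/3}(4M)^{2/3}.$$
Taking cubes gives \eqref{tube}.
\epf

\section{Lunes}\label{seclunes}
Let $X_1,X_2$ be distinct leaves, with slopes $P_1,P_2$, and let $D=X_1-X_2$. A \emph{lune} at time $t$ is a bounded component $J=(a,b)$ of the set $\{y:D(y,t)>0\}$. We call $X_1$ its upper leaf, $X_2$ its lower leaf, and $a,b$ its vertices. Square brackets will denote the value of a quantity on $X_1$ minus its value on $X_2$.

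\subsection{Persistence}
\begin{lemma}\label{lempers}
\begin{itemize}
\item[(i)] The flow of $\dot y=P_1+P_2$ consists of increasing diffeomorphisms of the line, and it preserves the sign of $D$. In particular, crossings and lunes are neither created nor destroyed on $[0,T)$. If $u$ is periodic in $x$, this flow also preserves the sign of $D-H$ for every integer $H$.
\item[(ii)] Suppose $D>0$ at $(y,t)$. Then $D>0$ at all later times on the generator of $X_1$ through this point, and at all earlier times on the generator of $X_2$ through it. If the point lies in a lune, these two half generators stay in that lune.
\end{itemize}
\end{lemma}
\pf
We have $[u]=\omega D$ with $\omega$ continuous, so \eqref{leaft} gives
$$D_t+(P_1+P_2)D_y=-\omega D .$$
The field $P_1+P_2$ is $C^1$ in $y$ and grows at most linearly, so its flow is complete. This proves the first part of (i). For the last part, note that $X_1-H$ is a leaf with the same slope as $X_1$. Since $D_y=P_1-P_2$, we also have
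$$D_t+2P_1D_y+\omega D=D_y^2\geq0,\qquad D_t+2P_2D_y+\omega D=-D_y^2\leq0 .$$
This gives the positivity claimed in (ii). A curve on which $D>0$ cannot meet a vertex, and the last assertion follows.
\epf

\subsection{Action and area}
We follow a lune in time by Lemma \ref{lempers}(i). With $\mathcal L=\frac12P^2-u$, we define its length, area and action by
$$\ell=b-a,\qquad M=\int_JD\,dy,\qquad S=\int_J[\mathcal L]\,dy .$$
The differences of slope at the vertices are $\theta_a=[P](a)>0$ and $\theta_b=-[P](b)>0$.

\begin{prop}\label{propkey}
For any two leaves we have the conservation law
\begin{equation}\label{conslaw}
\de_t[\mathcal L]+\de_y\left(\frac23\,[P^3]+\int_{X_2}^{X_1}u_y\,dx\right)=0 .
\end{equation}
For any lune we have
\begin{align}
\frac{dS}{dt}&=\frac16\left(\theta_a^3+\theta_b^3\right),\label{sdot}\\
\frac{dM}{dt}&=-2S-3\int_J[u]\,dy .\label{mdot}
\end{align}
\end{prop}
\pf
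Write $[u]=\int_{X_2}^{X_1}u_x\,dx$. By \eqref{leaft} and the dKP equation,
$$\de_t[u]=-[u_x(P^2+u)]+[uu_x]+\int_{X_2}^{X_1}u_{yy}\,dx=-[P^2u_x]+\int_{X_2}^{X_1}u_{yy}\,dx .$$
Moreover $\de_t[\frac12P^2]=[P^2u_x]-[Pu_y]$. Therefore
$$\de_t[\mathcal L]=2[P^2u_x]-[Pu_y]-\int_{X_2}^{X_1}u_{yy}\,dx ,$$
and by \eqref{leafy} this is \eqref{conslaw}.

At a vertex $X_1=X_2$, and the vertex moves with velocity $P_1+P_2$. Hence $dS/dt$ is the increment from $a$ to $b$ of
$$\frac12\left(P_1^2-P_2^2\right)(P_1+P_2)-\frac23\left(P_1^3-P_2^3\right)=-\frac16\,(P_1-P_2)^3 ,$$
which proves \eqref{sdot}. Finally, $D$ vanishes at the vertices and $D_t=-[P^2+u]=-2[\mathcal L]-3[u]$. This proves \eqref{mdot}.
\epf

The cubic term in \eqref{sdot} has the form of the entropy production of a shock in the Hopf equation. Here it appears for smooth solutions, at the crossing of two characteristics.

\begin{exam}
Let $u$ be independent of $y$, with a nondegenerate minimum $u=0$ at $x=0$. Take $X_1=0$, and let $X_2$ be a small oscillation of energy $E$. Then $S=\int_J(2u-E)\,dy$. Under the Hopf flow, the point where the solution takes the value $u$ moves with velocity $-u$. Hence
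$$\frac{dS}{dt}=2\int_0^E\frac{2u-E}{\sqrt{2(E-u)}}\,du=\frac13\,(2E)^{3/2},$$
in agreement with \eqref{sdot}, since $\theta_a=\theta_b=\sqrt{2E}$.
\end{exam}

\section{Periodic solutions}\label{sectorus}
\begin{thm}\label{thmtorus}
Let $u$ be a classical solution of \eqref{dkp} on $\T^2\times[0,T)$, with $\de_xu_0\not\equiv0$. Then $T$ is bounded by a finite constant depending only on $u_0$. Consequently, a doubly periodic classical solution defined for all $t\geq0$ depends on $t$ only.
\end{thm}
\pf
Below, all constants depend only on $u_0$.

\emph{Step 1. A family of lunes.}
Apply Proposition \ref{propper} to $w=u_0$, and extend $X_0$ and $Y$ to leaves. The translation
$$(\tau X)(y,t)=X(y-n,t)+m$$
maps leaves to leaves and preserves their measure. It fixes $X_0$, since it does so at $t=0$.

Crossings are transversal. Hence there is a closed disc $\Lambda$ around the label of $Y$ such that each $X^z$, $z\in\Lambda$, is the lower leaf of a lune $J_z$ with upper leaf $X_0$. Taking $\Lambda$ small, we may assume the following at $t=0$. The lunes $J_z$ contain a common point $y_0$, their lengths are at most $\ell_0$, and their left vertices lie in an interval of length less than $n$. Also, for some integer $H$,
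\begin{equation}\label{height}
0<X_0-X^z<H\quad\text{on }J_z .
\end{equation}
By Lemma \ref{lempers}(i), the lunes and the bound \eqref{height} persist on $[0,T)$. We write $\ell_z$ and $S_z$ for their lengths and actions, and $\theta_z$ for the difference of slopes at the left vertex.

The translates of these lunes are all different. More precisely, for $z,z'\in\Lambda$ and any $t$,
\begin{equation}\label{distinct}
\tau^kX^z=X^{z'}\ \text{ and }\ J_z(t)+kn=J_{z'}(t)\quad\Longrightarrow\quad k=0,\ z=z'.
\end{equation}
Indeed, the two lunes would then coincide at $t=0$ as well, and there their left vertices differ by less than $n$.

\emph{Step 2. The mean action grows linearly.}
Fix $t$, and translate each lune by a power of $\tau$ so that its left vertex lies in $[0,n)$. By \eqref{distinct}, different labels give different pairs consisting of a leaf and a crossing with $X_0$. So \eqref{crofton}, with $\gamma=X_0$, gives
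$$\big|\{z\in\Lambda:\theta_z<s\}\big|\leq\int_0^n\!\int_0^s\theta\,d\theta\,dy=\frac{ns^2}{2}.$$
Taking $s^2=|\Lambda|/n$, we see that $\theta_z\geq s$ on at least half of $\Lambda$. By \eqref{sdot},
\begin{equation}\label{growth}
\int_\Lambda S_z(t)\,dz\geq\int_\Lambda S_z(0)\,dz+\frac{|\Lambda|^{5/2}}{12\,n^{3/2}}\;t .
\end{equation}

\emph{Step 3. The mean length is bounded.}
Let $y_*(t)$ be the generator of $X_0$ starting at $y_0$. By Lemma \ref{lempers}(ii) it lies in every $J_z(t)$. Fix $t$ and an integer $K\geq1$, and put
$$E^+=\{z\in\Lambda:\ J_z\supset[y_*,y_*+2Kn]\},\qquad E=\bigcup_{k=0}^K\tau^{-k}E^+,$$
and $I=[y_*,y_*+Kn]$. Every leaf in $E$ is the lower leaf of a lune under $X_0$ which contains $I$, and which had length at most $\ell_0$ at $t=0$. Two lunes of the same pair of leaves that both contain $I$ coincide. So the union is disjoint by \eqref{distinct}, and $|E|=(K+1)|E^+|$.

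We claim that two distinct leaves $X,\tilde X$ in $E$ cross at most $N$ times over $I$, with $N$ independent of $t$ and $K$. Two consecutive crossings in $I$ bound a lune between $X$ and $\tilde X$. Let its lower leaf be $X$, say, and follow a generator of $X$ backwards from a point of this lune. By Lemma \ref{lempers}(ii) the generator stays in this lune, and it also stays in the lune of $X$ under $X_0$. Thus, at $t=0$, each of the lunes in question meets one of two fixed intervals of length at most $\ell_0$. Different lunes at time $t$ come from different lunes at $t=0$. At that time the crossings are at least $\pi\|\de_x^2u_0\|_\infty^{-1/2}$ apart, and the claim follows.

By \eqref{height}, we can now apply \eqref{tube} with $\gamma=X_0$ and $M=H|I|$. We obtain
$$(K+1)|E^+|\leq\frac{384\,NH^2}{Kn}.$$
The same bound holds for the labels with $J_z\supset[y_*-2Kn,y_*]$. Hence $|\{z\in\Lambda:\ell_z>4Kn\}|\leq CK^{-2}$. Summing over $K$, we get
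\begin{equation}\label{meanlength}
\int_\Lambda\ell_z(t)\,dz\leq C\qquad\text{for all }t\in[0,T).
\end{equation}

\emph{Step 4. The action is bounded by the length.}
Let $\mathcal A_t$ be the action on curves of type $(m,n)$ for the potential $u(\cdot,\cdot,t)$, and let $\beta(t)$ be its minimum. A leaf which is of type $(m,n)$ at one time is fixed by $\tau$, so it is of this type at all times. For two such leaves the flux in \eqref{conslaw} is periodic, and the difference of their actions is constant in $t$. At each time the minimum is attained on such a leaf. Therefore
$$\Delta=\mathcal A_t(X_0)-\beta(t)$$
does not depend on $t$.

Let $J_z=(a,b)$ and $k=\lceil\ell_z/n\rceil$. The curve equal to $X^z$ on $[a,b]$ and to $X_0$ on $[b,a+kn]$ extends to a curve of type $(km,kn)$. Its action is $k\mathcal A_t(X_0)-S_z$, and by (M1) this is at least $k\beta(t)$. Hence
$$S_z\leq k\Delta\leq\Delta\left(1+\ell_z/n\right).$$
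By \eqref{meanlength}, the left hand side of \eqref{growth} is then bounded on $[0,T)$. This bounds $T$.

Finally, if $T=\infty$, we may apply the result from any initial time and obtain $u_x\equiv0$. The equation gives $u_{yy}=0$, and by periodicity $u$ depends on $t$ only.
\epf

\section{Localized solutions and sound beams}\label{secplane}
On an unbounded domain the vertices of the lunes can spread out, and the lower bound \eqref{growth} is lost. We use instead the area identity \eqref{mdot}. For a large lune the term $-2S$ is strongly negative, while the $L^2$ norm of $u$ is too small to compensate for it.

\begin{thm}\label{thmplane}
Let $\Omega=\R^2$ or $\T\times\R$. Let $u$ be a classical solution of \eqref{dkp} on $\Omega\times[0,T)$, with
$$B=\sup_{0\leq t<T}\|u(\cdot,\cdot,t)\|_{L^2(\Omega)}<\infty .$$
Suppose that $u_0\not\equiv0$, and that $w=u_0$ satisfies \eqref{decay}. Then $T$ is bounded by a finite constant depending only on $u_0$ and $B$.
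\end{thm}
\pf
We first note that $\de_xu_0\not\equiv0$. On $\R^2$ this is clear, since $u_0\in L^2$. On $\T\times\R$, integrating the equation over a period shows that $\int_0^1u_0\,dx$ is affine in $y$, hence zero, and the same conclusion follows.

Below, $L$ is a large integer, and the positive constants $c,C$ depend only on $u_0$. By Lemma \ref{lemscat}(i) and Lemma \ref{lempers}(i), two distinct leaves cross at most $N$ times, at every time.

\emph{Step 1. A family of large lunes.}
This step takes place at $t=0$. By Proposition \ref{propconc}, some trajectory has $\la_\pm=\mu\mp\kappa$ with $\kappa>0$. Put $\eta=\kappa/10$. There are $Y_0$ and a closed disc $G_1$ around its label such that the leaves $X_1$ in $G_1$ satisfy
$$|P_1-(\mu\mp\kappa)|\leq\eta\qquad\text{for }\pm y\geq Y_0 .$$
After increasing $Y_0$, there is also a closed disc $G_2$, of radius independent of $L$, whose leaves $X_2$ satisfy
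$$X_2(0)=-L+O(1),\qquad |P_2-\mu|\leq\eta\quad\text{for }|y|\geq Y_0 .$$
On $\R^2$ we take the disc of radius $\eta/2$ centred at $(-L,\mu)$, and use Lemma \ref{lemscat}(ii). On $\T\times\R$ we take a small disc around the trajectory of Lemma \ref{lemscat}(iii), and translate it by $-L$. All these leaves have slopes bounded by $C$.

For a pair of leaves in $G_1\times G_2$ we have $D(0)=L+O(1)$, and
$$8\eta\leq\mp D_y\leq12\eta\qquad\text{for }\pm y\geq Y_0 .$$
So the pair has a lune $J$ with $[-Y_0,Y_0]\subset J\subset[-CL,CL]$ and $\ell\geq cL$, on which $D\leq CL$. Since $\int_JD_y\,dy=0$, we have
$$\int_J[P^2]\,dy=\int_JD_y\big(D_y+2(P_2-\mu)\big)\,dy\geq48\eta^2(\ell-2Y_0)-C .$$
By \eqref{decay}, $|[u_0]|\leq C(1+|y|)^{-1-\delta}$, so that $\int_J|[u_0]|\,dy\leq C$. We conclude that, for all pairs,
\begin{equation}\label{initial}
M(0)\leq M_0:=CL^2,\qquad S(0)\geq S_0:=cL .
\end{equation}

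\emph{Step 2. The potential must be large on the lunes.}
Put $t_*=M_0/S_0$, and suppose that $T>t_*$. For each pair define
$$\Theta(t)=\int_J\big(|u(X_1,y,t)|+|u(X_2,y,t)|\big)\,dy,$$
and let $\chi(t)$ be the indicator of the condition $M(t)\leq2M_0$. By \eqref{sdot} we have $S\geq S_0$ at all times. So \eqref{mdot} gives
$$\frac{dM}{dt}\leq-2S_0+3\Theta .$$
We claim that $3\int_0^{t_*}\chi\,\Theta\,dt\geq M_0$. If $M$ reaches the value $2M_0$ in $[0,t_*]$, this follows by integrating up to the first such time. Otherwise $\chi\equiv1$, and
$$0<M(t_*)\leq M_0-2S_0t_*+3\int_0^{t_*}\Theta\,dt=-M_0+3\int_0^{t_*}\Theta\,dt ,$$
which again proves the claim. Let $\E$ denote the average over $G_1\times G_2$. It follows that at some time $t\in[0,t_*]$, fixed from now on,
\begin{equation}\label{lower}
\E\,\chi\Theta\geq\frac{S_0}{3}=\frac{cL}{3}.
\end{equation}

\emph{Step 3. The mean length.}
Fix $X_1$ in $G_1$. Let $y_*$ be the position at time $t$ of its generator starting at $y=0$. By Lemma \ref{lempers}(ii), $y_*\in J$ for every $X_2$ in $G_2$. If $\ell>2R$, then $J$ contains $[y_*,y_*+R]$ or $[y_*-R,y_*]$. We apply \eqref{tube} on each of these two intervals, with $\gamma=X_1$ and $M=2M_0$. The set of leaves in $G_2$ with $\chi\ell>2R$ thus has measure at most $CM_0^2R^{-3}$. Integrating over $R$, and using the trivial bound $|G_2|$ for $R\leq M_0^{2/3}$, we get
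\begin{equation}\label{length}
\E\,\chi\ell\leq CM_0^{2/3}\leq CL^{4/3}.
\end{equation}

\emph{Step 4. The potential is small on the lunes.}
For $i=1,2$, define the density $\sigma_i$ on $\R^2$ by
$$\iint\sigma_i\,\varphi\,dx\,dy=\E\,\chi\int_J\varphi(X_i(y,t),y)\,dy .$$
Then $0\leq\sigma_i\leq\rho_{G_i}/|G_i|$, and $\|\sigma_i\|_1=\E\,\chi\ell$. By \eqref{l3} with $I=\R$ we have $\|\sigma_i\|_3\leq C$. Together with \eqref{length}, this gives
\begin{equation}\label{sigma}
\|\sigma_i\|_2\leq\|\sigma_i\|_1^{1/4}\,\|\sigma_i\|_3^{3/4}\leq CL^{1/3}.
\end{equation}
If $\Omega=\R^2$, we obtain at once
$$\E\,\chi\Theta=\iint(\sigma_1+\sigma_2)\,|u|\,dx\,dy\leq CB\,L^{1/3}.$$

If $\Omega=\T\times\R$, we must bound the number of periods on which $\sigma_i$ lives. Choose an integer $H\leq CL$ such that, at $t=0$, we have $D<H$ on every lune of the family, and any two leaves in $G_2$ differ by less than $H$ on the interval $[-CL,CL]$ of Step 1. By Lemma \ref{lempers}(i), the bound $D<H$ on the lunes persists.

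Suppose that, at time $t$, the point $y$ lies in the lunes of two pairs $(X_1,X_2)$ and $(\tilde X_1,\tilde X_2)$. By Lemma \ref{lempers}(ii), the generator of $X_2$ through $(y,t)$ starts in the initial lune of the first pair, where $X_2>\tilde X_2-H$. By the same lemma, applied to the leaves $X_2$ and $\tilde X_2-H$, this inequality persists along that generator. Exchanging the two pairs, we get $|X_2-\tilde X_2|<H$ at $(y,t)$.

Consequently, for every $y$, the functions $\sigma_i(\cdot,y)$ vanish outside an interval of length $3H$. The integral of $u^2$ over the set where $\sigma_i>0$ is therefore at most $3HB^2$, and \eqref{sigma} gives
$$\E\,\chi\Theta\leq CB\,L^{1/2+1/3}=CB\,L^{5/6}.$$

In both cases, we can choose $L$, in terms of $u_0$ and $B$, so large that \eqref{lower} is violated. For this $L$ we have $T\leq t_*$.
\epf

\begin{rmk}
Decay is assumed only at $t=0$, and $\int u_0\,dx$ need not vanish on $\R^2$. Some localization or periodicity is necessary: if $u_0=u_0(x)$ is nonincreasing, and bounded together with its derivatives, the corresponding solution of the Hopf equation is a global classical solution of \eqref{dkp}.
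\end{rmk}

\begin{rmk}
The symmetry $(x,t)\mapsto(-x,-t)$ gives both theorems for negative times. The map $(u,t)\mapsto(-u,-t)$ changes the sign of $u_{yy}$ in \eqref{dkp}, so both signs are covered. Arbitrary periods in $x$ and $y$ are reduced to $1$ by scaling.
\end{rmk}

\section{Consequences}\label{secconseq}
\subsection{The Cauchy problem}
Let $u_0\in H^s(\Omega)$ with $s>3$, and assume that $u_0$ has zero mean in $x$ if $\Omega$ is periodic in $x$. The operator $\de_x^{-1}\de_y^2$ generates a unitary group on this space. The standard local theory therefore applies to
$$u_t=uu_x+\de_x^{-1}u_{yy},$$
see \cite{roz}, the discussion in \cite{lps}, and the commutator estimate of \cite{kp}. There is a unique maximal solution $u\in C([0,T_*);H^s)$, and its $L^2$ norm is constant. If $T_*<\infty$, then
\begin{equation}\label{bkm}
\int_0^{T_*}\|\nabla u(\cdot,\cdot,t)\|_\infty\,dt=\infty .
\end{equation}

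\begin{cor}
Let $u_0\neq0$ be as above, and assume \eqref{decay} if $\Omega$ is not compact. Then $T_*<\infty$, and \eqref{bkm} holds. This applies in particular to every nonzero Schwartz function on $\R^2$, and to every nonzero smooth function on $\T^2$ with zero mean in $x$.
\end{cor}
\pf
By the Sobolev embedding, $u$ and its spatial derivatives up to order two are continuous, and bounded on compact time intervals. The equation $\de_tu_x=(uu_x)_x+u_{yy}$ holds in the sense of distributions, with a continuous right hand side. So $u$ is a classical solution. On $\T^2$, a nonzero function with zero mean in $x$ has $\de_xu_0\not\equiv0$. Theorem \ref{thmtorus} or Theorem \ref{thmplane} now applies.
\epf

\subsection{The Vlasov flows}
The two theorems do not depend on the way a solution is produced. They therefore restrict the solutions given by the hodograph formula of \cite{rai}, and those coming from any finite dimensional reduction of the dKP hierarchy. We state the periodic case.

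\begin{cor}
Let $f$ be a smooth solution of \eqref{vlasov} for all $t\geq0$, periodic in $x$ and $y$. Suppose that $f$ and its derivatives decrease rapidly in $p$, locally uniformly in the other variables. Then $A^0$ is constant.
\end{cor}
\pf
The moment equations
$$A^0_y=A^1_x,\qquad A^1_y=A^2_x+A^0A^0_x,\qquad A^0_t=A^2_x+2A^0A^0_x$$
show that $A^0$ solves \eqref{dkp}. By Theorem \ref{thmtorus} it depends on $t$ only. Averaging the last equation over $x$ gives $A^0_t=0$.
\epf

\begin{rmk}
The proofs give upper bounds for the lifespan. They do not determine its exact value, nor the shape of the solution at the breaking point, for which we refer to the predictions of \cite{masa08,gke}. On unbounded domains, condition \eqref{decay} is used to define the asymptotic slopes and to bound the number of crossings. We do not know whether it can be removed, that is, whether every nonzero solution in $H^s(\R^2)$ breaks.
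\end{rmk}

\end{document}
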